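# Every 1-planar graph is odd 11-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 1-planar graph has an odd coloring with 11 colors, even when each vertex must be colored from its own list of 11 colors. The best previous bound was 13, for ordinary odd colorings.

## 1. Introduction

A proper vertex coloring is *odd* if every non-isolated vertex has a color that appears an odd number of times on its neighbors. The least number of colors in an odd coloring of $G$ is denoted $\chi_o(G)$. This notion is due to Petruševski and Škrekovski [7]. A graph is *1-planar* if it can be drawn in the plane with at most one crossing on each edge.

For 1-planar graphs, Cranston, Lafferty and Song [2] proved $\chi_o\le 23$. Liu, Wang and Yu [5] improved this to $\chi_o\le 13$, which to our knowledge is the best bound so far. Smaller bounds are known for subclasses: 10 for IC-planar graphs (Pan, Wang and Liu [6]) and 7 for planar graphs (Jiménez, Lintzmayer and Sambinelli [3]). We lower the general bound by two and extend it to list coloring.

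**Theorem 1.** *Let $G$ be a 1-planar graph in which every vertex has a list of 11 colors. Then $G$ has an odd coloring from these lists. In particular, $\chi_o(G)\le 11$.*

The best lower bound we know is 7, given by $K_7$ with every edge subdivided once (see [5]). More generally, subdividing every edge of a 2-planar graph gives a 1-planar graph whose odd colorings properly color the original graph. So a bound of 8 would already improve Karpov's theorem [4] that 2-planar graphs are 9-colorable.

The proof has three main ingredients:

- an induction hypothesis that separates the vertices to be colored from the parity conditions;
- two recoloring lemmas, which bound how many neighbors of a vertex can need charge;
- a form of Euler's formula that moves all charge onto the vertices to be colored.

The proof is self-contained, but it uses several earlier ideas. The contraction of uncrossed edges comes from [2]. Easy vertices, the first redrawing argument in Lemma 3, and the observation that a vertex with a unique odd color sees few colors come from [5], which builds on [1]. A count of forbidden color pairs similar to the one in Lemma 5 is used by Pradhan and Sharma [8] for improper odd colorings.

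## 2. A stronger statement

A *system* is a triple $(G,X,C)$ such that $G$ is a finite simple 1-planar graph, $X\cup C=V(G)$, and every $w\in C$ has positive even degree and satisfies $N(w)\subseteq X$. Given a coloring of $X$, a vertex $w\in C$ is *satisfied* if some color appears an odd number of times on $N(w)$.

**Theorem 2.** *Let $(G,X,C)$ be a system, and let every $v\in X$ have a list $L(v)$ of 11 colors. Then $G[X]$ has a proper coloring from the lists that satisfies every vertex of $C$.*

We call such a coloring a *solution*. Theorem 1 is the case where $X=V(G)$ and $C$ is the set of vertices of positive even degree.

We use the following names.

- The vertices of $X$ are *real*.
- A real vertex is *full* if it lies in $C$, and *easy* otherwise.
- The vertices of $C\setminus X$ are *ghosts*. A *2-ghost* has degree 2, and a *large ghost* has degree at least 4.

By the definition of a system, every neighbor of a ghost is easy.

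Suppose that all neighbors of $w\in C$ except $v$ are colored. At most one color for $v$ leaves $w$ unsatisfied. If there is such a color, we say that $w$ *forbids* it. In that case $N(w)-v$ carries at most $d(w)/2$ distinct colors. Likewise, an unsatisfied vertex $w$ sees at most $d(w)/2$ distinct colors on its neighbors.

From now on, $(G,X,C)$ is a counterexample to Theorem 2 with $|X|+|C|$ minimum. Fix a 1-planar drawing of $G$ with the fewest crossings. Let $H$ be the plane graph obtained by turning the crossings into vertices. The letters $\xi,\xi'$ denote crossings.

The *size* of a face of $H$ is the length of its boundary walk minus the number of occurrences of 2-ghosts on it. If a boundary walk contains $u\,\xi\,g\,\xi'\,u'$, where $g$ is a 2-ghost, then $u$ and $u'$ are the *flanks* of $g$ on that side.

**Lemma 3.**

(a) *$G$ is connected, and no two 2-ghosts have the same neighbors. Every edge at a ghost is crossed. Edges with a common end do not cross.*

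(b) *Every face has size at least 3. A face of size 3 is one of the following: a 3-face with no ghost and at most one crossing; a face $u\,\xi\,g\,\xi'$, where $g$ is a 2-ghost and $u$ is real or a large ghost; or a 6-face on which crossings and 2-ghosts alternate.*

(c) *At most one side of a 2-ghost is a face of size 3.*

*Proof.* (a) The first two claims follow from minimality. Suppose a ghost $g$ has an uncrossed edge $gu$. Contract it into $u$ and delete parallel edges. The graph remains 1-planar. Since all neighbors of $g$ are easy, we obtain a smaller system. In a solution of that system the color of $u$ is unique on $N_G(g)$, so the original system has a solution. Finally, a crossing of two edges with a common end can be removed by exchanging their initial arcs.

(b) Clearly $G$ has more than two vertices. In $H$, crossings are pairwise non-adjacent and ghosts are adjacent only to crossings. By (a), the only possible face of size less than 3 is $\xi\,g\,\xi'\,g'$ with two 2-ghosts. Exchanging the two arcs between $\xi$ and $\xi'$, together with $g$ and $g'$, would remove both crossings. The same adjacency restrictions give the list of faces of size 3.

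(c) Suppose both sides of $g$ have size 3. On each side, either the flanks coincide or the face is a 6-face as in (b). If the flanks coincide on both sides, then $G$ has parallel edges. If both sides are 6-faces, then two ghosts are adjacent.

So one side has a single flank $u$, the other has 2-ghosts $x,x'$ as flanks, and the two-edge paths from $u$ through $x$ and through $x'$ cross each other. Exchanging their arcs between $u$ and this crossing, together with $x$ and $x'$, removes the crossing. ∎

**Dummy edges.** Whenever two easy vertices $u,v$ are consecutive around a crossing $\xi$, and $u\,\xi\,v$ is not part of a 3-face, we draw an uncrossed *dummy edge* $uv$ alongside $u\,\xi\,v$. It may be parallel to another edge. This preserves Lemma 3(b) and (c).

Dummy edges are ignored when coloring. From now on, however, they are part of the drawing and of $H$, and they count in the degree $d(v)$. Only easy vertices are affected.

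## 3. Two recoloring lemmas

Let $f(w)$ be the number of full neighbors of $w$. A full vertex $w$ is *weak* if $d(w)/2+f(w)\le 9$, and *strong* otherwise. Every strong vertex has degree at least 8.

**Lemma 4.** *Every real vertex $v$ has at least $11-d(v)$ strong neighbors. In particular, $d(v)\ge 6$.*

*Proof.* The sets $X-v$ and $C\setminus N(v)$, with the subgraph induced by their union, form a smaller system. Take a solution of it. Let each neighbor of $v$ *exclude* colors as follows:

- an easy neighbor excludes its own color;
- a ghost excludes the color it forbids, if any;
- a strong neighbor excludes its own color and the color it forbids, if any;
- a weak neighbor excludes the color it forbids if there is one, and its own color otherwise.

If the lemma fails, some $\beta\in L(v)$ is not excluded. Give $v$ the color $\beta$. Now all of $C$ is satisfied. Every monochromatic edge has the form $vu$, where $u$ is weak and sees at most $d(u)/2+1$ colors. These vertices $u$ all have color $\beta$, so they are pairwise non-adjacent.

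Recolor them one at a time, avoiding the colors on $N(u)$ and the colors forbidden by neighbors of $u$. At most $d(u)/2+1+f(u)\le 10$ colors must be avoided. We obtain a solution, a contradiction. ∎

Call a real vertex *heavy* if it is full and has degree at least 8, and *light* otherwise. Thus a light vertex is either easy or full of degree 6.

For a real vertex $v$, let $h(v)$ be its number of heavy neighbors, and let $n(v)=d(v)-h(v)$ be the number of its other edges. By Lemma 4,
$$\sigma(v):=d(v)+h(v)-11=2d(v)-n(v)-11\ \ge\ 0. \tag{1}$$
For a heavy vertex $w$, put $m(w)=d(w)-8$, a nonnegative even integer. Here $n(w)$ is the number of light neighbors of $w$. Finally, let $c(v,w)$ be the number of common heavy neighbors of $v$ and $w$.

**Lemma 5.** *Let $v$ be a light neighbor of a heavy vertex $w$. Write $c=c(v,w)$, $\sigma=\sigma(v)$ and $m=m(w)$.*

(a) *If $c\ge\sigma$, then $n(w)\le \frac32m+2$, and $w$ is strong.*

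(b) *If $c\ge\max(2,\sigma+1)$, then $n(w)\le\frac32m+1$.*

(c) *If $c\ge\max(4,\sigma+1)$, or if $\sigma=0$ and $c\ge2$, then $n(w)\le\frac32m$. In particular, $m>0$.*

*Proof.* Take a solution of $(G,X,C-w)$. It leaves $w$ unsatisfied, so $w$ sees at most $d(w)/2$ colors.

Let $u$ be a full neighbor of $w$ of degree 6. Every color of $L(u)$ appears on $N(u)$ or is forbidden by a neighbor of $u$, since otherwise recoloring $u$ gives a solution. So $u$ sees at least five colors.

Suppose that $u$ is also adjacent to $v$. Then $v$ forbids nothing for $u$, because $v$ is either easy or itself a full vertex of degree 6 that sees at least five colors. In this case $u$ sees six colors.

Therefore, however we recolor $v$ and $w$, every full neighbor of $w$ of degree 6 still sees at least four colors and is satisfied.

Let $A$ be the set of colors in $L(w)$ that do not appear on $N(w)-v$ and are not forbidden by a heavy neighbor of $w$ outside $N(v)$. Then
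$$|A|\ \ge\ 11-\tfrac12d(w)-(h(w)-c)\ =\ n(w)+c-1-\tfrac32m. \tag{2}$$

Let $B$ be obtained from $L(v)$ by removing

- the color forbidden by $w$,
- the colors of the common neighbors of $v$ and $w$, and
- the colors excluded, as in Lemma 4, by the remaining neighbors of $v$.

We remove at most $d(v)+(h(v)-1-c)$ colors, so $|B|\ge c+1-\sigma$.

Give $w$ a color $\alpha\in A$ and give $v$ a different color $\beta\in B$. All of $C$ is then satisfied, except possibly the $c$ common heavy neighbors. If these are satisfied too, we obtain a solution by recoloring weak neighbors of $v$ as in Lemma 4. That argument still applies because the vertices to be recolored are not adjacent to $w$.

A common neighbor $z$ is unsatisfied only if $\{\alpha,\beta\}$ is exactly the set of colors appearing an odd number of times on $N(z)\setminus\{v,w\}$. Hence there are at most $c$ two-element sets $\{\alpha,\beta\}$ with $\alpha\in A$ and $\beta\in B$.

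If $|B|\ge1$, there are at least $|A|-1$ such sets. If $|B|\ge2$, there are at least $2|A|-3$. This gives $|A|\le c+1$ in (a), $|A|\le c$ in (b), and $|A|\le c-1$ in the first case of (c). In the second case of (c), $|A|\ge2$ would give at least $2|B|-3\ge2c-1>c$ sets, so again $|A|\le 1\le c-1$.

The three bounds now follow from (2). In (a), $f(w)\ge d(w)-n(w)\ge10-d(w)/2$, so $w$ is strong. ∎

## 4. Corners and Euler's formula

A *corner* of a real vertex $v$ is the angle between two consecutive edges at $v$. One of these edges is *marked* for the corner if the boundary walk of the corner's face, leaving $v$ along that edge, begins $v\,\xi\,g$ with $g$ a ghost. Ghosts are pairwise non-adjacent, so an edge is marked for at most one of its two corners at $v$.

We give each corner a type and a *value*.

- A *triangle corner* lies in a 3-face without a crossing. Its value is $\frac13$.
- A *kite corner* lies in a 3-face with a crossing. Its value is $0$.
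- A *quad corner* lies in a face $v\,\xi\,g\,\xi'\,y$, where $g$ is a 2-ghost and $y$ is real. Its value is $0$ if the edge from $v$ through $\xi$ and the edge from $y$ through $\xi'$ both end at ghosts. Otherwise its value is $\frac12$.
- A *double corner* has both edges marked. If its face is $v\,\xi\,g\,\xi'$ with $g$ a 2-ghost, its value is $0$, $-\frac12$ or $-\frac35$ according as none, one or both of its edges end at ghosts. In any other face its value is $0$.
- Every other corner is *open* and has value $1$.

We will often use the following immediate fact:
$$\text{a corner with a crossed edge that is not marked for it is a kite corner or is open.} \tag{3}$$

Let $S(v)$ be the sum of the values of the corners of $v$, and put
$$\mu(v)=d(v)-8+S(v).$$

**Lemma 6.** $\sum_{v\in X}\mu(v)\le-16$.

*Proof.* Give each vertex of $H$ of degree $k$, and each face of length $k$, the charge $2k-8$. By Euler's formula the total is $-16$. Call a 2-ghost *tight* if it lies on a face of size 3, and call all other ghosts *loose*. Move charge as follows.

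1. For each corner of value $t$, its real vertex pays $1-t$ to its face.
2. Each 2-ghost takes 2 from each side. Apart from the other steps, each face now has $2\cdot\text{size}-8$.
3. For each occurrence of $x\,\xi\,g$ on a face, in either direction, with $x$ real and $g$ a ghost, the face pays $g$. The amount is $\frac12$ if the edge from $x$ through $\xi$ ends at a real vertex, and $1$ otherwise.
4. A tight ghost gives 2 to its face of size 3. A loose ghost gives 1 to each incident face, counted with multiplicity.
5. A face $v\,\xi\,g\,\xi'$ with a corner of value $-\frac35$ takes $\frac25$ from the face on the other side of $g$. Note that on that other side both flanks of $g$ are ghosts.

Each real vertex $v$ ends with $\mu(v)$, and each crossing ends with 0. In step 3, each ghost receives exactly 1 per incident edge. So 2-ghosts end with 0, and large ghosts end with nonnegative charge. It remains to show that the faces do too.

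*Faces of size 3.* Such a face needs 2, and by Lemma 3(c) it pays nothing in step 5. A 3-face receives 2 in step 1. Any other such face receives at least 2 in step 4. It pays in step 3 only if it is $v\,\xi\,g\,\xi'$ with $v$ real. It then pays $1$, $\frac32$ or $2$, and steps 1 and 5 return $1$, $\frac32$ or $\frac85+\frac25$, respectively.

*Faces of size $s\ge4$ with no real vertex.* Such a face pays only in step 5, and at most $\frac25s$. If $s\ge5$, this is at most $2s-8$. If $s=4$ and the face has a large ghost, it receives at least 1 and pays at most $\frac45$.

Otherwise the face has four 2-ghosts $g_1,g_2,g_3,g_4$ in cyclic order. Suppose it pays across $g_1$. The flanks of $g_3$ on its other side are real. If $g_3$ were tight, they would coincide, and the distinct 2-ghosts $g_2,g_4$ would have the same neighbors. So $g_3$ is loose, and its contribution covers the payment across $g_1$.

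*Faces of size $s\ge4$ with a real vertex.* Cut the boundary walk into segments at its real vertices. Distribute $2s$ among the segments, giving each 2 for its initial vertex and 2 for each crossing or large ghost on it. The *balance* of a segment is this amount minus the payments made along it in steps 3 and 5. We need the balances and the receipts of the face to total at least 8.

A segment with $k\ge1$ ghosts pays at most $2+\frac25\max(k-2,0)$. This gives the following bounds.

| Segment | Balance at least |
|---|---|
| an uncrossed edge | 2 |
| one crossing and no ghost | 4 |
| exactly one ghost, which is a 2-ghost | 4 |
| exactly one ghost, which is large; or exactly two ghosts | 6 |
| at least three ghosts | 7 |

Suppose there are at least two segments. Since $s\ge4$, the balances total at least 8 unless the face is $v\,\xi\,g\,\xi'\,y$ with two quad corners. This face has size 4. It pays $1$, $\frac32$ or $2$ in step 3, and receives $1$, $1$ or $2$, respectively, in step 1. In the middle case $g$ has one real flank and one ghost flank on its other side. So $g$ is loose and supplies a further 1.

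Suppose there is only one segment. Then the only corner is a double corner and pays 1. This suffices if there are at least three ghosts. Otherwise the balance is at least 6, so we are also done if some ghost is loose.

In the remaining case there are exactly two ghosts, both tight. Each has a real flank on its other side, so by Lemma 3(b) both its flanks there are real. Hence both payments in step 3 are $\frac12$, and the balance is 7. ∎

### Sectors

The uncrossed edges at a real vertex divide its corners into *sectors*. The other ends of the two uncrossed edges delimiting a sector are its *boundaries*. The other ends of the crossed edges inside it are its *middle ends*.

Two double corners cannot be consecutive. Hence a vertex with no open corner has an uncrossed edge, and a sector with no open corner has one of four types.

| Type | Corners | Total value | Properties |
|---|---|---|---|
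| T | triangle | $\frac13$ | The boundaries are joined. |
| K | kite, kite | $0$ | The boundaries are joined by an edge that crosses the middle edge. |
| Q | kite, quad | $\frac12$ or $0$ | At least one boundary is easy. If the value is 0, both are easy and the middle end is a ghost. |
| D | kite, double, kite | $0$, $-\frac12$ or $-\frac35$ | Both boundaries are easy. |

The boundaries stated to be easy are neighbors of ghosts.

A vertex with a negative corner has a ghost neighbor, so it is easy. Because of the dummy edges, both corners next to a negative corner are kite corners. Thus **every negative corner lies in a D-sector**. Counting its boundary edges, that sector contributes at least 3 to $n(v)$ if its value is $-\frac12$, and 4 if its value is $-\frac35$.

Call a real vertex $v$ *deficient* if $\mu(v)<0$. Heavy vertices have no negative corners, so deficient vertices are light. Also $S(v)\ge-d(v)/5$, so a deficient vertex has $6\le d(v)\le9$. The inequality $n(v)\le2d(v)-11$ from (1) gives the following.

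- If $d(v)=6$, then $v$ has no D-sector.
- If $d(v)=7$, then $v$ has at most one negative corner. If it has one, its value is $-\frac12$ and $\sigma(v)=0$.
- If $d(v)=8$, then $v$ has at most two negative corners. If it has two, both have value $-\frac12$, each of their sectors has a heavy middle end, and $\sigma(v)=0$.

Consequently, a deficient vertex of degree 6 or 7 has at most one open corner, and one of degree 8 has none.

## 5. Discharging among the real vertices

A light neighbor $v$ of a heavy vertex $w$ is a *client* of $w$ if $v$ is easy or $c(v,w)\ge\sigma(v)$. A full vertex of degree 6 with a light neighbor has $\sigma=0$. Therefore
$$\text{a neighbor of $w$ that is joined to a light vertex is heavy or is a client of $w$.} \tag{4}$$

Let $\ell(w)$ be the number of clients of $w$. Then
$$\ell(w)\le n(w)\le 2m(w)+5,\qquad\text{and}\qquad \ell(w)\le\tfrac32m(w)+2\ \text{ if $w$ is strong}. \tag{5}$$
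The first bound is (1). The second follows from the definition of a strong vertex if all clients are easy, and from Lemma 5(a) otherwise. In particular, a strong vertex of degree 8 has at most two clients.

Two kinds of heavy vertices of degree 8 need special care.

- Such a vertex is *poor* if its sectors are K, K, K, K.
- It is *exceptional* if it is strong and its sectors are D, T, K, K in some order.

The clients of an exceptional vertex $w$ are exactly the two boundaries of its D-sector. For each client $v$, the edge $vw$ is uncrossed, and one of the two edges next to $vw$ at $v$ ends at a ghost.

We record two consequences of (3).

**(K1)** Suppose $w$ is poor and $vw$ is crossed. The edge crossing $vw$ joins two neighbors of $w$, so $vw$ is not marked. Thus either $vw$ bounds an open corner of $v$, or $w$ is the middle end of a K-sector of $v$ whose boundaries are both adjacent to $w$.

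**(K2)** Suppose a heavy vertex $w$ has a K-sector with boundaries $v,z$ and middle end $z'$. Then $vz$ is next to $vw$ at $v$ and is not marked. Either the corner of $v$ beyond $vz$ is open, or $v$ has a K-sector with boundaries $w,z'$ and middle end $z$.

In particular, if $v$ has no open corner, then every poor neighbor of $v$ is the middle end of a K-sector of $v$ or the common boundary of two such sectors.

Give each real vertex $v$ the charge $\mu(v)$, and apply two rules.

**Rule 1.** Each heavy vertex $w$ gives each of its clients
$$\rho(w)=\frac{m(w)+S(w)}{\ell(w)}.$$

**Rule 2.** Let $v$ be a client of a strong poor vertex $y$. Suppose that $v$ has a K-sector with middle end $y$ and boundaries $u,a$, where $u$ is light. Then $u$ passes to $v$ the amount $\rho(a)$ that it received from $a$.

Rule 2 is well defined. By (K1), (4) and (5), the clients of $y$ are exactly $u$ and $v$, the vertex $a$ is heavy, and $u$ is a client of $a$. Each gift is passed on at most once, because the edge $ua$ determines the edge $vy$ that crosses it.

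**Lemma 7.** *The vertex $u$ in Rule 2 is not deficient.*

*Proof.* Since $y$ is poor, $u$ has a K-sector with boundaries $v,y$ and middle end $a$. Let $R$ be the sector of $u$ on the other side of $uy$.

By (K2), $R$ has a middle end $z$ adjacent to $y$, and $z$ is heavy by (4). So $c(u,y)\ge2$. If $R$ has type K, its other boundary is a third common heavy neighbor. Since $n(y)\ge2$, Lemma 5(b) gives $\sigma(u)\ge c(u,y)$. Thus $\sigma(u)\ge2$, and $\sigma(u)\ge3$ if $R$ has type K.

Suppose $u$ is deficient. By (1), $7\le d(u)\le9$. The sector $R$ does not have type D, because $y$ is heavy. So at least four corners of $u$ lie outside D-sectors, and $u$ has at most one D-sector. This excludes $d(u)=9$.

If $d(u)=8$, then $u$ has a negative corner. Hence $n(u)=3$, $\sigma(u)=2$, and that corner has value $-\frac12$. Then $R$ is a Q-sector of value $\frac12$ or contains an open corner. So $\mu(u)\ge0$.

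If $d(u)=7$, then $n(u)=1$ and $\sigma(u)=2$, and $u$ has no negative corner. The sector $R$ does not have type K. Nor does it have type Q, since its easy boundary would be $v$, forcing $d(u)=4$. So $R$ contains an open corner, and again $\mu(u)\ge0$. ∎

It follows that non-deficient vertices end with nonnegative charge, and deficient vertices keep everything they receive. We next estimate the gifts.

**Lemma 8.** *Let $v$ be a client of a strong vertex $w$.*

(a) *If $d(w)\ge10$ or $w$ has an open corner, then $\rho(w)\ge\frac25$.*

(b) *If $w$ is not poor, then $\rho(w)\ge\frac16$. If it is not exceptional either, then $S(w)\ge\frac12$ or $d(w)\ge 10$, and $\rho(w)\ge\frac14$. If in addition it has a T-sector, then $\rho(w)\ge\frac13$.*

(c) *If $vw$ bounds a negative corner of $v$, then $\rho(w)\ge\frac25$.*

*Proof.* Part (a) follows from (5). For the rest we may assume that $d(w)=8$, that $\ell(w)\le2$, and that $w$ has no open corner.

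(b) Suppose $w$ has no D-sector. Then it has an even number of T-sectors, and its Q-sectors have value $\frac12$. So $S(w)\ge\frac12$ unless $w$ is poor, and $S(w)\ge\frac23$ if there is a T-sector.

Suppose $w$ has a D-sector. It has only one, since two would give at least three clients. By parity it has a T-sector. So either $w$ is exceptional and $S(w)=\frac13$, or $S(w)\ge\frac56$.

(c) Let the face of the corner be $v\,\xi\,g\,\xi'$, with $\xi$ on $vw$. The edge from $v$ through $\xi'$ ends at a ghost $x$. The face on the other side of $g$ contains $w\,\xi\,g\,\xi'\,x$, so the corner of $w$ there is not a triangle, kite or quad corner. It is therefore a double corner, and $v$ is a middle end of a D-sector of $w$. Together with the two boundaries, this gives three clients, a contradiction. ∎

Let $vw$ be an uncrossed edge with $v$ light and $w$ heavy. Consider the sectors of $v$ of type T or K that have $w$ as a boundary. Their other boundaries and their middle ends, when heavy, are the *mates* of $w$ at $v$.

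**Lemma 9.** *Let $v$ be a client of $w$, with $vw$ uncrossed. Let $w$ have $j$ mates at $v$, and put $\sigma=\sigma(v)$.*

(a) *If $\sigma=0$, then $\rho(w)\ge\frac12$ when $j\ge2$, and $\rho(w)\ge\frac23$ when $j\ge3$.*

(b) *If $\sigma=1$ and $j=4$, then $\rho(w)\ge\frac23$.*

(c) *Suppose $j\ge\sigma+1\ge2$. If $w$ is not poor, or if $w$ bounds two K-sectors of $v$, then $\rho(w)\ge\frac25$.*

(d) *If $j\ge\sigma$, and $w$ bounds a T-sector of $v$ and is not exceptional, then $\rho(w)\ge\frac4{15}$.*

*Proof.* Write $m=m(w)$. Let $e$ be the number of mates not adjacent to $w$. Each of these is the middle end $x$ of a K-sector with boundaries $w,b$, so $e\le2$. The edge $wb$ is crossed by $vx$ and so is not marked. By (3), the corner of $w$ along $wb$ on the side of $x$ is open. Hence $w$ has at least $e$ open corners, and $c(v,w)\ge j-e$.

(a) If $j-e\ge2$, Lemma 5(c) gives $\rho(w)\ge\frac23$. Otherwise Lemma 5(a) gives $\rho(w)\ge(m+e)/(\frac32m+2)$ with $e\ge j-1$, which suffices.

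(b) If $e=0$, use Lemma 5(c). Otherwise Lemma 5(b) gives $\rho(w)\ge(m+1)/(\frac32m+1)\ge\frac23$.

(c) If $e=2$, then (5) gives $\rho(w)\ge(m+2)/(2m+5)\ge\frac25$. Otherwise $w$ is strong by Lemma 5(a), and by Lemma 8(a) we may assume $e=m=0$.

Now Lemma 5(b) gives $n(w)=1$, so $w$ is not exceptional. If $w$ is not poor, then $\rho(w)=S(w)\ge\frac12$ by Lemma 8(b). Suppose $w$ is poor and bounds two K-sectors of $v$. By (K2), the other four vertices of these sectors are adjacent to $w$, and they are heavy because $n(w)=1$. This contradicts Lemma 5(c).

(d) Here $w$ has a T-sector of its own. If $e=0$, use Lemmas 5(a) and 8(b). Otherwise $\rho(w)\ge(m+\frac43)/(2m+5)\ge\frac4{15}$. ∎

## 6. Every deficient vertex receives enough

Let $v$ be deficient, and write $d,n,\sigma,S,\mu$ for its parameters. We show that $v$ receives at least $-\mu$. If $d\ge7$, then $v$ is easy, so it is a client of all its heavy neighbors.

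### Case 1: $d=9$

Since $S<-1$, there are at least two negative D-sectors, and none of the remaining three corners has positive value. So those three corners form a third D-sector.

By Lemma 4, $v$ has two strong neighbors. They are middle ends of D-sectors, so they are neither poor nor exceptional.

If the third sector has value 0, then $\mu\ge-\frac15$, and one gift of $\frac14$ suffices. Otherwise the two strong neighbors lie in different sectors of value $-\frac12$. Then $\mu\ge-\frac35$, and they give at least $\frac45$ by Lemma 8(c).

### Case 2: $d\le8$ and $\sigma=0$

Here $v$ has $11-d$ heavy neighbors. All of them are strong, and $v$ is a client of each. By Lemma 5(c),
$$c(v,w)\le1\quad\text{for every heavy neighbor $w$ of degree 8.} \tag{6}$$
Recall that $v$ has at most one open corner. Say that $w$ *brings* $\rho(w)$, plus any amount passed to $v$ by Rule 2 with $y=w$.

**Poor neighbors.** Let $w$ be a poor neighbor. If $vw$ were uncrossed, then (K2), applied on both sides, would give at least three common neighbors of $v$ and $w$. By (4) and (5), at least two of them would be heavy, contradicting (6). So $vw$ is crossed.

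Suppose $vw$ does not bound an open corner of $v$. By (K1) and (6), $w$ is the middle end of a K-sector with a light boundary $u$, so Rule 2 applies. The other boundary $a$ is not poor, because $va$ is uncrossed. It is not exceptional, because the edge to its client $u$ is crossed. Hence $w$ brings at least $\rho(a)\ge\frac14$.

**Exceptional neighbors.** Suppose $v$ has an exceptional neighbor $w$. By (4), each neighbor of $w$ joined to $v$ is heavy, except possibly the other boundary of the D-sector of $w$.

The sector of $w$ on the other side of $wv$ has type T or K. Its second boundary is a common heavy neighbor of $v$ and $w$. By (6) there is no other.

On the D-side, the edge next to $vw$ at $v$ ends at a ghost and is crossed by an edge $wa$. The corner of $v$ beyond it is not a kite corner, since $a$ would then be a second common heavy neighbor. So this corner is open by (3). As $v$ has no second open corner, (K2) and (6) show that the other sector of $w$ has type T.

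Thus $v$ has a triangle corner, and an open corner bounded by an edge to a ghost. In particular $d\le7$. If $d=7$, then $\mu\ge-\frac16$, and $w$ gives enough. If $d=6$, then $\mu\ge-\frac23$, and at least four heavy neighbors bring at least $\frac16$ each.

We may therefore assume that no neighbor of $v$ is exceptional. Then **every heavy neighbor brings at least $\frac14$, except possibly a poor neighbor whose edge bounds the open corner.**

**Subcase $d=8$.** There is no open corner. If there is one negative corner, then $\mu\ge-\frac35$, and $v$ receives at least $\frac34$. If there are two, then $\mu\ge-1$, and by Lemma 8(c) it receives at least $\frac25+\frac25+\frac14>1$.

**Subcase $d=7$.** If there is no negative corner, then there is no open corner, and $v$ receives at least $4\cdot\frac14\ge-\mu$.

Otherwise $v$ has a D-sector of value $-\frac12$, with boundaries $p,q$. Its real middle end is heavy and gives at least $\frac25$. The three neighbors $x,a,y$ outside this sector, in cyclic order, are heavy. We need a total of $\frac{11}{10}$ from them and from the other four corners.

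If one of these corners is open, we have at least $1+\frac14$. If not, $x,a,y$ bring at least $\frac34$, so we are done if the four corners have total value at least $\frac12$. These corners contain no D-sector, because $x$ and $y$ are heavy. By parity, the only remaining possibility is two K-sectors.

Then $a$ has the three clients $v,p,q$, so $m(a)\ge2$. If $a$ is adjacent to both $x$ and $y$, then $\rho(a)\ge\frac23$ by Lemma 5(c). Otherwise $a$ has an open corner, as in Lemma 9, and
$$\rho(a)\ge\frac{m(a)+1}{\frac32m(a)+2}\ge\frac35.$$
In either case the total is at least $\frac35+\frac14+\frac14=\frac{11}{10}$.

**Subcase $d=6$.** Here $n=1$. First suppose there is an open corner, so $\mu\ge-1$. Four neighbors bring at least $\frac14$ each, unless both edges of the open corner end at poor vertices. In that event both edges are crossed and unmarked, so by (3) the sector of the open corner has exactly three corners. By parity there is a T-sector. Thus $\mu\ge-\frac23$, and the other three heavy neighbors bring at least $\frac34$.

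Now suppose there is no open corner. Then $v$ receives at least $\frac54$, so we may assume $S<\frac34$. Up to order, there are three possibilities for the sectors. In each we use Lemma 9(a).

- *K, K, K.* At least two boundaries are heavy and have at least three mates. So $v$ receives at least $\frac43+\frac34>2$.
- *K, K, Q.* Here $S=\frac12$. The common boundary of the K-sectors is heavy and has three mates. So $v$ receives at least $\frac23+1>\frac32$.
- *K, K, T, T.* Here $S=\frac23$. Among the four uncrossed edges, some edge and both edges next to it have heavy ends. Its end has at least two mates. So $v$ receives at least $\frac12+1>\frac43$.

### Case 3: $d=6$ and $\sigma\ge1$

Here $\sigma=1$ and all six neighbors are heavy. So $v$ has no Q- or D-sector, and it is not a client of an exceptional vertex.

Every boundary $w$ of a T- or K-sector of $v$ has $c(v,w)\ge1$. So $w$ is strong and $v$ is its client. A boundary of a T-sector gives at least $\frac13$ by Lemma 8(b). A common boundary of two K-sectors gives at least $\frac23$ by Lemma 9(b).

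Suppose there is no open corner, and let $k$ be the number of K-sectors. Then $\mu=-\frac23k$. Each boundary gives at least $\frac13$ for each K-sector that it bounds, which is enough.

Suppose there is an open corner. If there is also a T-sector, then $\mu\ge-\frac23$, and its two boundaries give enough. So assume there is no T-sector.

Every marked edge at $v$ bounds the open corner. Otherwise, by (3), its other corner would be a kite corner, and $v$ would have an easy neighbor. Hence $v$ has no double corner, and the sector of the open corner has at most three corners. All other sectors have type K, so there are two of them and the remaining sector has exactly two corners.

The common boundary of the K-sectors gives at least $\frac23$. The open corner is bounded by an uncrossed edge $vw$. The vertex $w$ has two mates, and it is not poor because it lies on a face that is not a 3-face. By Lemma 9(c), it gives at least $\frac25$. The total exceeds $1\ge-\mu$.

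### Case 4: $d=7$ and $\sigma\ge1$

Here $n=3-\sigma\le2$. There is no negative corner and no open corner. There is at most one D-sector, and every Q-sector has value $\frac12$. By Lemma 4, there are at least four strong neighbors. Since $S<1$, the sectors are one of the following, up to order.

*T, K, K, Q.* Here $\mu=-\frac16$. At most three neighbors are poor, so some strong neighbor gives at least $\frac16$.

*D, K, Q or D, K, T, T.* Here $\mu\ge-\frac12$. At most one neighbor is poor, so three strong neighbors give at least $\frac16$ each.

*D, K, K.* Here $\mu=-1$ and $\sigma=1$, and all neighbors except the boundaries of the D-sector are heavy. The common boundary $a$ of the K-sectors has two mates, so $\rho(a)\ge\frac25$ by Lemma 9(c).

Every other strong neighbor is joined to $v$ by a crossed edge, so it is not exceptional. If it is not poor, it gives at least $\frac14$. If it is poor, it triggers Rule 2, and $v$ receives a further $\rho(a)$. So $v$ receives at least $4\cdot\frac14=1$.

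*T, K, K, K.* Here $\mu=-\frac23$. List the ends of the edges at $v$ cyclically as $a_1,x_1,a_2,x_2,a_3,x_3,a_4$, where $a_4$ and $a_1$ bound the T-sector. Each of $a_2,a_3$ that is heavy has at least $4-n=\sigma+1$ mates, and gives at least $\frac25$ by Lemma 9(c).

- If both are heavy, we are done.
- If exactly one is heavy, then $a_1,x_1$ are both heavy or $a_4,x_3$ are both heavy. Assume the former, by symmetry. Then $a_1$ is not exceptional and has at least $3-n=\sigma$ mates. By Lemma 9(d), $v$ receives at least $\frac25+\frac4{15}=\frac23$.
- If neither is heavy, then $\sigma=1$ and all other neighbors are heavy. The adjacent vertices $a_1,a_4$ are strong by Lemma 5(a), and neither is exceptional. Each gives at least $\frac13$ by Lemma 8(b).

### Case 5: $d=8$ and $\sigma\ge1$

Here $n=5-\sigma\le4$. There is no open corner and exactly one negative D-sector, which we call $R$. The other five corners have total value less than $\frac35$. So they form either a D-sector and a two-corner sector, or a T-sector and two two-corner sectors of value 0.

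In the first situation every boundary is easy. No strong neighbor is exceptional, since its edge to $v$ is crossed. None is poor, since by (K1) it would have three clients. So three strong neighbors give at least $\frac34>\frac35$ in total.

In the second situation both two-corner sectors have type K, because a Q-sector of value 0 would force $n\ge5$. Also $\mu\ge\frac13-\frac35=-\frac4{15}$.

Suppose the K-sectors have a common boundary that is heavy. At most $n-3$ edges outside $R$ have non-heavy ends, so this boundary has at least $3-(n-3)=\sigma+1$ mates. By Lemma 9(c) it gives at least $\frac25$, which is enough.

Otherwise at most two neighbors of $v$ are poor. If $R$ has value $-\frac12$, then $\mu=-\frac16$, and a strong neighbor that is not poor gives enough.

If $R$ has value $-\frac35$, then $\sigma=1$ and all four neighbors outside $R$ are heavy. The other sectors therefore occur in the order K, T, K. A boundary of the T-sector has a mate and is not exceptional, so it gives at least $\frac4{15}$ by Lemma 9(d).

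### Conclusion

After Rules 1 and 2, every real vertex has nonnegative charge. The total charge is $\sum_{v\in X}\mu(v)$, which is negative by Lemma 6. This contradiction proves Theorem 2, and hence Theorem 1. ∎
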